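\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\left\langle #1\, , \,#2\right\rangle}

\begin{document}

\title[A short proof of the universal tiling equivalence]{A short proof of the universal tiling equivalence in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay and Jorgensen proved that all bounded spectral subsets of the line tile if and only if a Universal Tiling Conjecture holds for the integers. We give a short proof, in which the Lagarias--Wang theorem on the periodicity and rationality of tilings is replaced by an elementary argument about filling a gap in a tile. The same argument reduces the spectral-tile implication to single finite sets of integers, with no use of the rationality of spectra.
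\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

\begin{definition}\label{def:main}
Put $e_\lambda(x):=e^{2\pi i\lambda x}$, and let $\Omega\subset\br$ be bounded and measurable, with Lebesgue measure $|\Omega|>0$. A set $\Lambda\subset\br$ is a {\it spectrum} for $\Omega$ if the functions $e_\lambda$, $\lambda\in\Lambda$, form an orthogonal basis of $L^2(\Omega)$. A set that has a spectrum is {\it spectral}. The set $\Omega$ {\it tiles $\br$ by $\T$} if the translates $\Omega+t$, $t\in\T$, overlap in null sets and cover almost all of $\br$.

Spectra of a nonempty finite set $A\subset\br$ are defined in the same way, with $\ell^2(A)$ in place of $L^2(\Omega)$. A set $A\subset\bz$ {\it tiles $\bz$ by $\T\subset\bz$} if each integer has exactly one representation $a+t$ with $a\in A$, $t\in\T$.
\end{definition}

Fuglede \cite{Fug74} conjectured that the spectral sets in $\br^d$ are exactly the translational tiles. After Tao's counterexample \cite{Tao04}, both implications were shown to fail for $d\geq3$ \cite{KM06,FMM06}, and a recent preprint \cite{Zha26} gives counterexamples for $d=2$. The case $d=1$ is open. The link between the line and the integers is the following theorem, due to Bose and Madan \cite{BM11} for finite unions of intervals and to Iosevich and Kolountzakis in general.

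\begin{theorem}[\cite{IK13}]\label{th:per}
Every spectrum $\Lambda$ of a bounded measurable set $\Omega\subset\br$ is periodic: $\Lambda=F+p\bz$ for some $p>0$ and some finite set $F$.
\end{theorem}

Dutkay and Jorgensen \cite{DJ13} proposed the following Universal Tiling Conjecture, one statement for each $p\in\bn$.

\begin{conjecture}[UTC($p$)]\label{con:utc}
Let $\Gamma\subset\br$ have $p$ elements, one of which is $0$. If $A_1,\dots,A_n\subset\bz$ and each $\frac1pA_i$ is a spectrum for $\Gamma$, then there is one set $\T\subset\bz$ by which all the $A_i$ tile $\bz$.
\end{conjecture}

A square matrix with unimodular entries has orthogonal rows exactly when it has orthogonal columns. So $\frac1pA$ is a spectrum for $\Gamma$ exactly when $\frac1p\Gamma$ is a spectrum for $A$. Since a spectrum can be translated to contain $0$, UTC($p$) says that {\it finitely many $p$-element sets of integers with a common spectrum have a common tiling set}. We use it in this form.

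Our purpose is to give a simpler proof of the main theorem of \cite{DJ13}.

\begin{theorem}[\cite{DJ13}]\label{th:main}
These two statements are equivalent.
\begin{enumerate}
\item UTC($p$) holds for every $p\in\bn$.
\item All bounded measurable spectral subsets of $\br$ tile $\br$.
\end{enumerate}
When they hold, a bounded measurable set of measure $1$ with a spectrum of period $p$ tiles $\br$ by a subset of $\frac1p\bz$.
\end{theorem}

The analogue for finite abelian groups goes back to Farkas, Matolcsi and M\'ora \cite{FMM06}. To prove (ii)$\Rightarrow$(i) one assembles the sets $A_i$, as layers, into a single spectral set. The difficulty is that this set might tile by translations that mix the layers. In \cite{DJ13} this is excluded by cutting the layers at irrational points and invoking the theorem of Lagarias and Wang \cite{LW96} that tilings of the line are periodic and rational. A second route passes through cyclic groups \cite{FMM06,DL14}. It needs the rationality of spectra, recently proved by Fu and Song \cite{FS26}; see also \cite{LS26}.

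We use neither theorem. Our layers are short intervals of different lengths, so that a gap in one layer can be filled only by a piece of the same layer. Forcing the positions of tiles by bumps and dents is an old idea, which goes back to Golomb \cite{Gol70}; see \cite[Lemma 9.3]{GT23} and \cite{MSS22}. Here the bumps and dents must preserve spectrality. We achieve this by taking the $A_i$ themselves, together with $A_1+1$ and $A_1-1$, as the layers.

For (i)$\Rightarrow$(ii) we follow the plan of \cite{DJ13}, but one Fourier identity takes the place of the projections and the vector-valued isometry used there. As in \cite{DJ13}, this direction starts from Theorem \ref{th:per}. That is the only result on spectra or tilings that we use, and a proof of it is included in the appendix.

The set we construct has rational endpoints. For this reason the argument also gives the second main theorem of \cite{DJ13}, which is the equivalence of (iii), (iv) and (v) below, and adds two formally weaker conditions to it.

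\begin{theorem}\label{th:second}
These five statements are equivalent.
\begin{enumerate}
\item All finite spectral subsets of $\bz$ tile $\bz$.
\item All spectral finite unions of intervals with integer endpoints tile $\br$.
\item A finite union of intervals with rational endpoints, of measure $1$ and with a spectrum of period $p$, tiles $\br$ by a subset of $\frac1p\bz$.
\item If a finite union of intervals with integer endpoints has measure $N$ and a spectrum of minimal period $\frac rN$, $r\in\bn$, then $r$ divides $N$ and the set tiles $\br$ by a subset of $\frac Nr\bz$.
\item All bounded measurable spectral subsets of $\br$ tile $\br$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(v) was left open by Dutkay and Lai \cite{DL14}, who proved it assuming the rationality of spectra. It is therefore known by \cite{FS26}. The proof below shows that rationality is not needed for it.

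\section{Analysis of fibers}

The {\it fibers} of a set $\Omega\subset\br$ are the sets
$$\Omega_x:=\{k\in\bz : x+k\in\Omega\},\quad(x\in[0,1)).$$
We need two propositions. The first reads spectrality off the fibers. The second builds a set with prescribed fibers, any tiling by which yields a common tiling set for them.

The first proposition is known \cite{Ped96,DJ13}, and the orthogonality computation in its proof also appears in \cite{FS26}.

\begin{proposition}\label{pr:fiber}
Let $\Omega\subset\br$ be bounded and measurable with $|\Omega|>0$, and let $\Gamma$ be a finite set of reals, distinct modulo $1$. Then $\Gamma+\bz$ is a spectrum for $\Omega$ if and only if $\Gamma$ is a spectrum for almost every fiber $\Omega_x$. In that case $\#\Omega_x=\#\Gamma=|\Omega|$ for a.e.\ $x$.
\end{proposition}

\begin{proof}
For $\varphi\in L^2(\Omega)$, $\gamma\in\Gamma$ and $n\in\bz$, cutting $\br$ into unit intervals gives
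\begin{equation}\label{eq:fold}
\ip{\varphi}{e_{\gamma+n}}_{L^2(\Omega)}=\int_0^1e_{-n}(x)\,e_{-\gamma}(x)\sum_{k\in\Omega_x}\varphi(x+k)e_{-\gamma}(k)\,dx.
\end{equation}
Take $\varphi=e_{\gamma'}$ with $\gamma'\in\Gamma$. By the uniqueness of Fourier coefficients, the exponentials with frequencies in $\Gamma+\bz$ are orthogonal on $\Omega$ if and only if
\begin{equation}\label{eq:orth}
\sum_{k\in\Omega_x}e_{\gamma'-\gamma}(k)=|\Omega|\,\delta_{\gamma\gamma'},\quad(\gamma,\gamma'\in\Gamma,\ \mbox{a.e. }x).
\end{equation}

Suppose $\Gamma+\bz$ is a spectrum. By \eqref{eq:orth}, for a.e.\ $x$ the vectors $e_\gamma$ are orthogonal in $\ell^2(\Omega_x)$, a space of dimension $|\Omega|$. To count them, take a nonzero $\varphi\in L^2(\Omega)$ supported in a unit interval. Each coset $\gamma+\bz$ is a spectrum for that interval, so Parseval's identity, on $\Omega$ and on the interval, gives
$$|\Omega|\,\|\varphi\|^2=\sum_{\gamma\in\Gamma}\sum_{n\in\bz}|\ip{\varphi}{e_{\gamma+n}}|^2=\#\Gamma\,\|\varphi\|^2.$$
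Thus $\#\Gamma=|\Omega|$, and the vectors form a basis.

Conversely, suppose $\Gamma$ is a spectrum for a.e.\ fiber. Then $\#\Omega_x=\#\Gamma$ a.e., and integration gives $|\Omega|=\#\Gamma$, so \eqref{eq:orth} holds. If $\varphi$ is orthogonal to every $e_{\gamma+n}$, then for each $\gamma$ the sum in \eqref{eq:fold} vanishes a.e. Hence $\varphi(x+\cdot)=0$ on $\Omega_x$ for a.e.\ $x$, that is, $\varphi=0$.
\end{proof}

\begin{proposition}\label{pr:gap}
Let $A_1,\dots,A_n$ be nonempty finite subsets of $\bz$. There is a finite union $\Omega$ of intervals with rational endpoints such that:
\begin{enumerate}
\item every fiber of $\Omega$ is a translate of some $A_i$;
\item if $\Omega$ tiles $\br$ by $\T$ and $0\in\T$, then every $A_i$ tiles $\bz$ by $\T\cap\bz$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A:=A_1$ and lengthen the list by $A_{n+1}:=A+1$ and $A_{n+2}:=A-1$. Let $m:=n+2$ and $\eta:=1/(4m+4)$. Choose distinct rationals $\ell_1,\dots,\ell_m$ in $(\eta,2\eta)$ and put $J_j:=[4j\eta,4j\eta+\ell_j)$. The rest of $[0,1)$ is a set $K$ made of $m+1$ intervals, each longer than $2\eta$, which alternate with the $J_j$. Define
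$$\Omega:=(K+A)\cup\bigcup_{j=1}^m(J_j+A_j).$$
Then (i) is clear. A connected component of $\Omega$ either contains a translate of an interval of $K$, and so is longer than $2\eta$, or is a single interval $J_j+b$ with $b\in A_j$.

Let $\T$ be as in (ii) and put $S:=\T\cap\bz$. We claim that
\begin{equation}\label{eq:incl}
A+S\subset A_j+S,\quad(j=1,\dots,m).
\end{equation}
Take $a\in A$ and $s\in S$. If $a\in A_j$ there is nothing to prove. Otherwise $H:=J_j+a+s$ is a gap in the tile $\Omega+s$: it is disjoint from this tile, while the intervals of $K+a+s$ on both sides of it belong to the tile. So $H$ must be filled by whole components of other tiles. All components are longer than $\eta$ and $H$ is shorter than $2\eta$, so exactly one component is used, and its length is $\ell_j$. It is therefore $J_j+b+t$ for some $b\in A_j$ and $t\in\T$. Thus $a+s=b+t$. In particular $t$ is an integer, so $t\in S$, and \eqref{eq:incl} follows.

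For $j=n+1$ and $j=n+2$, \eqref{eq:incl} shows that the nonempty set $A+S\subset\bz$ is closed under subtracting and adding $1$. Hence $A+S=\bz$, and then \eqref{eq:incl} gives $A_j+S=\bz$ for every $j$. The representation is unique: if $b+s=b'+s'$ with $b,b'\in A_j$ and $s,s'\in S$, then $\Omega+s$ and $\Omega+s'$ share the interval $J_j+b+s$, so $s=s'$ and $b=b'$.
\end{proof}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (i), and let $\Omega$ be a bounded measurable set with spectrum $\Lambda$. After a dilation, $|\Omega|=1$. By Theorem \ref{th:per}, $\Lambda$ has a period; let $p>0$ be any one. The set $\Omega':=p\Omega$ has spectrum $\frac1p\Lambda=\Gamma+\bz$, with $\Gamma\subset[0,1)$ finite. By Proposition \ref{pr:fiber}, $p=|\Omega'|$ is an integer, and almost every fiber of $\Omega'$ has $p$ elements and spectrum $\Gamma$. Only finitely many sets occur as fibers, because $\Omega'$ is bounded. So UTC($p$) gives a set $\T\subset\bz$ by which almost every fiber tiles $\bz$. For a.e.\ $x\in[0,1)$ and all $k\in\bz$,
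$$\sum_{t\in\T}\chi_{\Omega'}(x+k-t)=\sum_{t\in\T}\chi_{\Omega'_x}(k-t)=1.$$
Hence $\Omega$ tiles $\br$ by $\frac1p\T\subset\frac1p\bz$. This proves (ii) and the last assertion.

Assume (ii), and let $A_1,\dots,A_n\subset\bz$ have a common spectrum $\Gamma$. Take $\Omega$ from Proposition \ref{pr:gap}. Translating a set does not change its spectra, so $\Gamma$ is a spectrum for every fiber, and $\Omega$ is spectral by Proposition \ref{pr:fiber}. Then $\Omega$ tiles $\br$ by some set, which we may translate to contain $0$. Proposition \ref{pr:gap} gives a common tiling set for the $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
Up to a null set, a finite union of intervals with integer endpoints is $\Omega=A+[0,1)$ with $A\subset\bz$ finite. Put $N:=|\Omega|$. We first recall why any spectrum $\Lambda$ of such a set has period $1$ (see \cite{DJ13}). Since
$$\widehat{\chi_\Omega}(\xi)=\widehat{\chi_{[0,1)}}(\xi)\sum_{a\in A}e_{-\xi}(a),$$
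the set $\{0\}\cup\{\widehat{\chi_\Omega}=0\}$ is $1$-periodic, and it contains $\Lambda-\Lambda$. So if $\lambda\in\Lambda$ and $\lambda\pm1\notin\Lambda$, then $e_{\lambda\pm1}$ is orthogonal to the whole basis, which is impossible. Also, if $q$ is the minimal period of $\Lambda$, then $r:=qN$ is an integer, by Proposition \ref{pr:fiber} applied to $q\Omega$. As $1$ is a multiple of $q$, this $r$ divides $N$.

(i)$\Rightarrow$(ii). If $\Omega$ is spectral, then so is $A$, by the above and Proposition \ref{pr:fiber}. A tiling set for $A$ is a tiling set for $\Omega$.

(ii)$\Rightarrow$(v). The second half of the proof of Theorem \ref{th:main} applies the spectral-tile implication only to a finite union of intervals with rational endpoints, and a dilate of that set has integer endpoints. So UTC($p$) holds for all $p$, and (v) follows.

(v)$\Rightarrow$(i). This is Theorem \ref{th:main} and the case $n=1$ of UTC($p$).

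Finally, (v) implies (iii) by the last assertion of Theorem \ref{th:main}. It implies (iv) by the same assertion for $\frac1N\Omega$, whose spectrum $N\Lambda$ has period $r$. Each of (iii) and (iv) implies (ii): apply (iii) to $\frac1N\Omega$, or (iv) to $\Omega$.
\end{proof}

\appendix
\section{Periodicity of spectra}

This appendix is for the reader who prefers not to quote Theorem \ref{th:per}. The argument is that of Iosevich and Kolountzakis \cite{IK13}, in condensed form. We obtain their spectral gap from Bernstein's inequality, and we use the reflection principle where they use the F.\ and M.\ Riesz theorem.

\begin{proof}[Proof of Theorem \ref{th:per}]
Assume $|\Omega|=1$ and put $f:=|\widehat{\chi_\Omega}|^2$. Then $\int f=1$, and Parseval's identity for $e_x$ gives $\sum_{\lambda\in\Lambda}f(\lambda-x)=1$ for all $x$. By orthogonality, $\Lambda-\Lambda$ lies in $D:=\{0\}\cup\{\xi\in\br: f(\xi)=0\}$. As $\widehat{\chi_\Omega}$ is entire, $D$ has finitely many points in each bounded interval. In particular the points of $\Lambda$ are uniformly separated, and it suffices to find a period.

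{\it Step 1.} Choose $\varepsilon>0$ with $\int\min(2,2\pi\varepsilon|y|)f(y)\,dy\leq\frac12$. Let $g$ be a Schwartz function with $\widehat g$ supported in $[-\varepsilon,\varepsilon]$, and put $v(x):=\sum_{\lambda\in\Lambda}g(x+\lambda)-\int g$. Then $v$ is bounded, $\widehat v$ is supported in $[-\varepsilon,\varepsilon]$, and $v*f=0$ by Fubini's theorem. Bernstein's inequality $\|v'\|_\infty\leq2\pi\varepsilon\|v\|_\infty$ gives
$$|v(x)|=\left|\int(v(x)-v(x-y))f(y)\,dy\right|\leq\tfrac12\|v\|_\infty.$$
So $v=0$. That is, for every such $g$ and every translate $L$ of $\Lambda$,
\begin{equation}\label{eq:quad}
\sum_{\lambda\in L}g(\lambda)=\int g.
\end{equation}
Fix one $g$ with $\int g=1$. Its rapid decay shows that $L$ cannot avoid a long interval centered at $0$. So $\Lambda$ is infinite, and its consecutive points are at most some $\Delta$ apart.

{\it Step 2.} Suppose $\Lambda$ has no period. Then the sets $\Lambda-\lambda$, $\lambda\in\Lambda$, are distinct subsets of $D$. By the pigeonhole principle, for each $n$ two of them agree on $[-n,n]$. Replacing $\Lambda$ by the spectrum $-\Lambda$ if necessary, we may assume that for infinitely many $n$ these two sets differ somewhere to the right of $n$. Move to the origin their last common point before the first such difference. This gives translates $L_n,L_n'$ of $\Lambda$ that contain $0$, hence lie in $D$, and that agree on $[-n,0]$ but not on $(0,\Delta]$.

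Along a subsequence, their indicator functions converge pointwise on $D$ to those of sets $L,L'\subset D$. These agree on $(-\infty,0]$, and $L\neq L'$ because $D\cap(0,\Delta]$ is finite. Both satisfy \eqref{eq:quad}, since uniform separation makes the tails of the sums uniformly small.

{\it Step 3.} Let $\mu:=\chi_L-\chi_{L'}$, and let $d_0$ be the smallest point with $\mu(d_0)\neq0$. Choose a Schwartz function $g$ with $g(d_0)\neq0$ and $\widehat g$ supported in $[-\frac\varepsilon2,\frac\varepsilon2]$. The function
$$G(z):=\sum_{d\in L\cup L'}\mu(d)g(d)e^{2\pi i(d-d_0)z}$$
is continuous for $\operatorname{Im}z\geq0$ and holomorphic for $\operatorname{Im}z>0$. It vanishes for $z\in[-\frac\varepsilon2,\frac\varepsilon2]$, by \eqref{eq:quad} applied to $ge_z$. By the Schwarz reflection principle and the identity theorem, $G=0$. But $G(iy)\to\mu(d_0)g(d_0)\neq0$ as $y\to+\infty$, a contradiction.
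\end{proof}

\end{document}
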